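\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Varieties on which no form saturates]
{Projective Varieties on Which No Form Saturates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sarnak's saturation problem asks whether the rational points of a variety at
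which a given form has boundedly many prime factors are Zariski dense. We
construct a normal projective variety over $\Q$, with Zariski dense rational
points, for which the answer is negative in every projective embedding and for
every form. This includes forms with no congruence obstruction. We also obtain
a smooth variety with infinite saturation number, and we show that finiteness
of the saturation number is neither a birational invariant nor decidable. The
proofs use the theorem of Bhargava and Burungale that $\Z$ is Diophantine
in $\Q$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{The Saturation Problem}

Bourgain, Gamburd and Sarnak \cite{BGS} proposed to judge a sieve by whether
the almost prime points it produces are Zariski dense. For rational points, the
resulting problem concerns a pair $(X,F)$, where
\begin{enumerate}
\item $X\subset\PP^N$ is a geometrically integral projective variety over $\Q$
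in which $X(\Q)$ is Zariski dense; and
\item $F\in\Z[x_0,\dots,x_N]$ is a form of positive degree.
\end{enumerate}
We evaluate $F$ at $\bx\in\PP^N(\Q)$ using coprime integer coordinates, which
determines $F(\bx)$ up to sign. We write $\Omega$ and $\omega$ for the number of
prime factors, counted with and without multiplicity, and put
$\Omega(0)=\omega(0)=\infty$.

\begin{Def}
The \emph{saturation number} $r(X,F)$ is the least $r$ for which
\[
\{\bx\in X(\Q):\Omega(F(\bx))\le r\}
\]
is Zariski dense in $X$, or $\infty$ if there is no such $r$. The pair $(X,F)$
\emph{saturates} if $r(X,F)<\infty$.
\end{Def}

The classical choice is $F=x_0\cdots x_N$. Sofos and Wang proved the following
general result about it.

\begin{thm}[\cite{SW}]
If $X$ is unirational over $\Q$ and lies in no coordinate hyperplane, then
$(X,x_0\cdots x_N)$ saturates.
\end{thm}

Saturation is also known for locally soluble smooth complete intersections in
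many variables (see \cite{SS} and \cite[Theorem 1.4]{RM}). In the affine setting
it is known for orbits of linear groups whose connected Zariski closure has no
torus quotient \cite{BGS,SGS}.

Much less is known in the opposite direction. Salehi Golsefidy and Sarnak
\cite{SGS} expect saturation to fail for tori. Rydin Myerson
\cite[Example 1.10]{RM} notes that a conjecture of Everest and King \cite{EK}
would make it fail for certain elliptic curves of rank one. In
\cite[Appendix C]{RM}, which is devoted to infinite saturation numbers, he gives
an example for integral points and connects the question with Diophantine
definability, but his approach does not reach rational points. As far as we
know, no pair $(X,F)$ as above had been proved not to saturate.

We show that saturation can fail for all embeddings and all forms at once. Write
$\bx\equiv\bx'\pmod q$ if the two points have the same image in
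$\PP^N(\Z/q\Z)$. Our main result is Theorem \ref{thm:main}, and its extreme case
reads as follows.

\begin{thm}\label{thm:intro}
There exist a normal projective variety $X$ over $\Q$, of positive dimension, and
a point $\bx_*\in X(\Q)$, such that the following hold for every closed embedding
$X\subset\PP^N$ defined over $\Q$.
\begin{enumerate}
\item For every $q\ge1$, the set
$\{\bx\in X(\Q):\bx\equiv\bx_*\pmod q\}$
is Zariski dense in $X$.
\item For every form $F$ of positive degree and every $r$, the set
\[
\{\bx\in X(\Q):\omega(F(\bx))\le r\}
\]
is not Zariski dense in $X$. In particular $r(X,F)=\infty$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:prim}
Part (1) shows that the failure is not caused by a fixed divisor. For example,
choose coordinates in which $\bx_*=(1:\dots:1)$. Then for every $q$ the points
with $x_0\cdots x_N$ coprime to $q$ are Zariski dense.
\end{rmk}

\begin{cor}\label{cor:models}
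The variety $X$ can be chosen to have the following two birational models.
\begin{enumerate}
\item A smooth projective variety $W$, lying in no coordinate hyperplane, with
$r(W,x_i)=\infty$ for every coordinate $x_i$.
\item A projective variety on which the product of all the coordinates saturates.
\end{enumerate}
\end{cor}

Thus having an embedding of finite saturation number is not a birational
property.

\subsection{An Undecidability Theorem}

The construction also lets us choose which forms saturate. One consequence is
that the saturation problem has no algorithmic solution, even for the projective
transforms of a single variety.

\begin{thm}\label{thm:undec}
There is a normal projective variety $X\subset\PP^N$ over $\Q$, with $X(\Q)$
Zariski dense, for which no algorithm decides, given $A\in\GL_{N+1}(\Q)$, whether
$(AX,x_0\cdots x_N)$ saturates.
\end{thm}

\subsection{Collapsing Conics}

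The one deep input is the recent theorem of Bhargava and Burungale \cite{BB} that
every recursively enumerable set of rational points is the projection of the
rational points of an algebraic set (Theorem \ref{thm:BB} below). Kozachinskiy,
Pasten and Vidaux \cite[\S2]{KPV} observe that this yields a variety with a map to
$\PP^1$ sending all rational points to powers of $2$, and they use it to
contradict a conjecture on the weak Hilbert property. Their variety easily gives
one pair $(X,F)$ that does not saturate: for each $r$, the integer $2^r$ divides
$F$ outside a proper closed subset.

A general form, however, involves the auxiliary variables of the Diophantine
definition, and nothing is known about their values. We remove them modulo many
primes. We adjoin one free variable and map to projective space in such a way that
the free variable traces a conic meeting a fixed line. At each of a prescribed set
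of primes, all rational points of this conic reduce to the point where it meets the
line, whatever the auxiliary variables are. That point can be prescribed too, and
every hypersurface meets the line.

\subsection{A Sieve for Many Polynomials}

To make the remaining forms saturate, we keep more and more polynomials almost
prime at once, with a bound for each that does not depend on the later ones.

\begin{thm}\label{thm:sieve}
Let $d_1,\dots,d_k$ be positive integers and put $D_j=d_1+\dots+d_j$. Let
$h_1,\dots,h_k\in\Z[s]$ satisfy $\deg h_j\le d_j$, and suppose that no prime
divides all the values of $h_1\cdots h_k$ on $\Z$. Then there are infinitely many
positive integers $s$ such that
\[
\Omega(h_j(s))\le 80\,d_j\,2^{D_j}\qquad(1\le j\le k).
\]
\end{thm}

This is an application of the Brun--Hooley sieve \cite{Ho,FH}. For the linear
polynomials $s+j$, much sharper bounds of the same shape are due to Tao and
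Ter\"av\"ainen \cite{TT}.

\begin{rmk}
Our varieties are not explicit. We do not know whether the variety in Theorem
\ref{thm:intro} can be taken smooth, nor whether its rational points can be made
non-thin, which would answer \cite[Appendix C, Question 8]{RM}. The conjectures
about tori and elliptic curves mentioned above remain open.
\end{rmk}

\subsection{Organization of the Paper}

Section \ref{sec:back} contains the preliminaries and the statement of Theorem
\ref{thm:main}. In \S\ref{sec:seq} we construct a computable sequence of points on
a line, and in \S\ref{sec:var} we build a variety around it. Theorem
\ref{thm:main} and its consequences are proved in \S\ref{sec:proofs}. The Appendix
proves Theorem \ref{thm:sieve}.

\section{Background and a Refinement of Theorem \ref{thm:intro}}\label{sec:back}

\subsection{Diophantine Sets}

We use the following result, and nothing from its proof.

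\begin{thm}[{\cite[Corollary 1.2(1)]{BB}}]\label{thm:BB}
Every recursively enumerable set $S\subset\Q^d$ is Diophantine. That is, there are
an integer $m$ and a polynomial $P$ over $\Q$ in $d+m$ variables such that
\[
S=\{\sigma\in\Q^d: P(\sigma,y_1,\dots,y_m)=0\text{ for some }y_1,\dots,y_m\in\Q\}.
\]
\end{thm}

\subsection{Closed Points and Covers of the Line}\label{sec:lists}

Let $(U:V)$ be coordinates on $\PP^1$, and put $\infty=(1:0)$. Irreducibility of
polynomials over $\Q$ is decidable, so we may fix the following two computable
lists.

The first list is $G_0=V,G_1,G_2,\dots$. Here $G_1,G_2,\dots$ are, without
repetition, the primitive irreducible forms of positive degree in $\Z[U,V]$ with
$G_j(1,0)>0$. The $G_j$ with $j\ge0$ correspond to the closed points of
$\PP^1_\Q$, and we call a set of closed points \emph{recursively enumerable} if its
set of indices is. For $j\ge1$ put
\begin{equation}\label{eq:rj}
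d_j=\deg G_j,\qquad D_j=d_1+\dots+d_j,\qquad
r_j=\Omega(G_j(1,0))+80\,d_j\,2^{D_j}.
\end{equation}

The second list $H_1,H_2,\dots$ consists of all polynomials in $\Z[z,w]$ that are
irreducible over $\Q$ and monic in $w$ of degree at least $2$.

\subsection{Almost Primes on Rational Curves}

One almost prime point on a rational curve produces infinitely many, with a loss
that depends only on degrees.

\begin{lem}\label{lem:curve}
Let $f:\PP^1\to\PP^N$ be a morphism over $\Q$ of degree $e\ge1$, and let $F$ be a
form of degree $d\ge1$ with $F(f(\infty))\ne0$. Then for infinitely many
$\alpha\in\PP^1(\Q)$,
\[
\Omega(F(f(\alpha)))\le\Omega(F(f(\infty)))+80\,de\,2^{de}.
\]
\end{lem}

\begin{proof}
Represent $f(1:s)$ by a nowhere vanishing vector $\mathbf f(s)\in\Q[s]^{N+1}$ of
degree at most $e$, scaled so that $\mathbf f(0)$ is a primitive integer vector.
Put $c=F(\mathbf f(0))$. Choose $M\ge1$ so that all non-constant coefficients of
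$\mathbf f(Ms)$ lie in $c\Z$. Then $h(s)=F(\mathbf f(Ms))/c$ belongs to $\Z[s]$,
has degree at most $de$, and satisfies $h(0)=1$. For $s\in\Z$, the value of $F$ at
the point $f(1:Ms)$ divides $c\,h(s)$. Now apply Theorem \ref{thm:sieve} with
$k=1$.
\end{proof}

\subsection{Statement of the Main Theorem}

\begin{thm}\label{thm:main}
Let $\cD$ be a recursively enumerable set of closed points of $\PP^1_\Q$ containing
$\infty$. There exist a normal, geometrically integral projective variety $X$ over
$\Q$ and a closed immersion $\iota:\PP^1\to X$ such that the following hold for
every closed embedding $X\subset\PP^N$ over $\Q$ and every form $F$ of positive
degree.
\begin{enumerate}
\item For every $q\ge1$, the points $\bx\in X(\Q)$ with
$\bx\equiv\iota(\infty)\pmod q$ are Zariski dense.
\item If $F$ vanishes at some point of $\iota(\cD)$, then for every $r$ the points
$\bx\in X(\Q)$ with $\omega(F(\bx))\le r$ are not Zariski dense.
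\item If $F$ vanishes at no point of $\iota(\cD)$, then $(X,F)$ saturates.
\end{enumerate}
\end{thm}

\section{A Computable Sequence on the Line}\label{sec:seq}

Fix $\cD$ as in Theorem \ref{thm:main}, and let $J\ni0$ be its set of indices. Fix
an algorithm listing $J$. For $k\ge1$, let $J_k$ consist of $0$ and of the indices
$j\le k$ that are listed in the first $k$ steps. The finite sets $J_k$ are
computable from $k$, they increase, and their union is $J$.

\begin{prop}\label{prop:seq}
There is a computable sequence $(\sigma_k)_{k\ge1}$ of quadruples of positive
integers such that $\sigma_k=(u,v,t,n)$ satisfies the following conditions.
\begin{enumerate}
\item[(a)] The integer $t$ is odd, $\gcd(u,v,t)=1$, and $n$ is a quadratic
non-residue modulo every prime dividing $t$.
\item[(b)] For each $j\in J_k$, at least $k$ distinct primes divide both $t$ and
$G_j(u,v)$.
\item[(c)] For each $l\le k$ with $l\notin J_k$, we have $\Omega(G_l(u,v))\le r_l$.
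\item[(d)] For $1\le i\le k$, the polynomial $H_i(u/v,w)$ has no rational root.
\item[(e)] $(u,v)\equiv(1,0)\pmod{k!}$.
\end{enumerate}
\end{prop}

\begin{proof}
Given $k$ and a quadruple, each condition is decidable. It therefore suffices to
prove that a quadruple exists, since an exhaustive search will then find one. Call
an index $l$ \emph{free} if $l\le k$ and $l\notin J_k$. Put
\[
c=\prod_{l=1}^kG_l(1,0),\qquad M=2c^2D_k!.
\]
We choose finitely many distinct primes $p\nmid M$, each with a non-zero vector
$\xi_p\in\F_p^2$ such that
\begin{equation}\label{eq:free}
G_l(\xi_p)\ne0\quad\text{for every free }l.
\end{equation}

First let $j\in J_k$. The form $G_j$ has a non-trivial zero modulo infinitely many
primes. If $p$ divides none of the resultants of $G_j$ with the forms $G_l$ of free
index, then such a zero satisfies \eqref{eq:free}. These resultants are non-zero.
We may therefore choose $k$ primes for this $j$, each with $G_j(\xi_p)=0$.

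Next let $1\le i\le k$. By Hilbert's irreducibility theorem there is an integer $a$
such that $H_i(a,w)$ is irreducible over $\Q$ and $G_l(a,1)\ne0$ for all $l\le k$.
An irreducible polynomial of degree at least $2$ has no root modulo infinitely many
primes, by the theorems of Jordan and Chebotarev (see \cite{Se}). Choose a new such
prime dividing none of the $G_l(a,1)$, and put $\xi_p=(a,1)$.

Let $t$ be the product of the chosen primes, and let $n\ge1$ be a non-residue modulo
each of them. Choose positive integers $u_0,v$ with $(u_0,v)\equiv(1,0)\pmod M$ and
$(u_0,v)\equiv\xi_p\pmod p$ for all $p\mid t$. Put
\[
u=u_0+Mts,\qquad s\ge1.
\]
Conditions (a) and (b) hold for every $s$, and so does (e), because $D_k\ge k$. For
(d), let $p$ be the prime chosen for $i$. Then $u/v$ is $p$-integral and congruent
to $a$. Since $H_i$ is monic in $w$, a rational root of $H_i(u/v,w)$ would be
$p$-integral, and would reduce to a root of $H_i(a,w)$ modulo $p$. So (d) also holds
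for every $s$.

It remains to arrange (c). For $1\le l\le k$ define
\[
h_l(s)=\frac{G_l(u_0+Mts,v)}{G_l(1,0)}\quad\text{if $l$ is free},
\qquad h_l(s)=1\quad\text{otherwise}.
\]
The numerator is congruent to $G_l(1,0)$ modulo $M\Z[s]$. Hence $h_l\in\Z[s]$, and
$h_l\equiv1$ modulo $2cD_k!$, so modulo every prime dividing $M$. If $p\mid t$, then
$h_l$ is a non-zero constant modulo $p$, by \eqref{eq:free}. If $p\nmid Mt$, then the
leading coefficient of $h_1\cdots h_k$, which is a power of $Mt$, is a unit modulo
$p$, and the degree is at most $D_k<p$. Thus no prime divides all the values of
$h_1\cdots h_k$. By Theorem \ref{thm:sieve} and \eqref{eq:rj}, some $s\ge1$
gives (c).
\end{proof}

Write $z_k=u/v$ for the ratio attached to $\sigma_k$. By (a), and by (b) with $j=0$,
\begin{equation}\label{eq:den}
\text{the reduced denominator of $z_k$ has at least $k$ distinct prime factors.}
\end{equation}
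Condition (d) makes $(z_k)$ a universal Hilbert sequence, a notion that goes back to
\cite{GR}.

\section{Construction of the Variety}\label{sec:var}

\subsection{The Auxiliary Variables}

The set $S=\{\sigma_k:k\ge1\}\subset\Q^4$ is recursively enumerable, and it is
infinite by \eqref{eq:den}. Let $P$ be given by Theorem \ref{thm:BB}, and let
$Z\subset\Q^{4+m}$ be its set of rational zeros. The Zariski closure of $Z$ in
$\A^{4+m}_\Q$ has finitely many irreducible components, and $Z$ meets each of them
in a dense subset. Choose a component $Y$, with its reduced structure, for which
$Y\cap Z$ has infinite image in $S$. Since $P$ vanishes on $Y$, we have
$Y(\Q)=Y\cap Z$. As $Y$ has a smooth rational point, it is geometrically integral.

Write points of $Y$ as
\[
\by=(u,v,t,n,y_1,\dots,y_m).
\]
For $\by\in Y(\Q)$, let $k(\by)$ be the least $k$ with $(u,v,t,n)=\sigma_k$. By
\eqref{eq:den}, the function $z=u/v$ takes infinitely many values on $Y(\Q)$, so it
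is non-constant.

At a rational point we have $t>1$ by (b), so $n$ is not a rational square by (a).
The function $tv\prod_i(y_i^2-n)$ therefore does not vanish on $Y(\Q)$. Let $Y^\circ$
be the dense open subset of the smooth locus of $Y$ on which this function is
non-zero. The points with $k(\by)<K$ lie in finitely many fibers of $z$. Hence for
every $K$,
\begin{equation}\label{eq:dense}
Y_K:=\{\by\in Y^\circ(\Q):k(\by)\ge K\}\quad\text{is Zariski dense in }Y.
\end{equation}

\begin{lem}\label{lem:closed}
The field $\Q(z)$ is algebraically closed in $\Q(Y)$.
\end{lem}

\begin{proof}
Suppose that $w\in\Q(Y)\setminus\Q(z)$ is algebraic over $\Q(z)$. After multiplying
$w$ by a suitable non-zero element of $\Z[z]$, its minimal polynomial is one of the
$H_i$. By \eqref{eq:dense}, there is a point $\by\in Y_i$ at which $w$ is regular.
Then $w(\by)$ is a rational root of $H_i(z(\by),w)$, contrary to (d).
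\end{proof}

\subsection{The Conics}

Consider the following $2m+3$ regular functions on $Y^\circ$:
\[
(\varphi_1,\dots,\varphi_{2m+3})=
\Big(1,\ t,\ n,\ \frac1{y_1^2-n},\ \frac{y_1}{y_1^2-n},\ \dots,\
\frac1{y_m^2-n},\ \frac{y_m}{y_m^2-n}\Big).
\]
Functions of this kind are familiar from the theory of holomorphy rings \cite{Ro}.
The property we need is that, for $\by\in Y^\circ(\Q)$ and every prime $p\mid t$,
\begin{equation}\label{eq:integral}
\varphi_i(\by)\in\Z_{(p)}\qquad(1\le i\le2m+3).
\end{equation}
Indeed, if $y_j=\lambda/\mu$ in lowest terms, then the two functions involving $y_j$
take the values $\mu^2/(\lambda^2-n\mu^2)$ and $\lambda\mu/(\lambda^2-n\mu^2)$. The
denominator is prime to $p$, because $n$ is a non-residue modulo $p$.

Let $(a:b)$ be coordinates on another copy of $\PP^1$, and put $\Delta=a^2-nb^2$.
Define $\psi:Y^\circ\times\PP^1\to\PP^{2m+5}$ by
\begin{equation}\label{eq:psi}
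\psi(\by,(a:b))=
\big(\Delta u:\Delta v:tab:tb^2\varphi_1(\by):\dots:tb^2\varphi_{2m+3}(\by)\big).
\end{equation}
This is a morphism, since $\Delta v\ne0$ when $b=0$ and $tb^2\varphi_1\ne0$
otherwise.

The map $\psi$ is birational onto its image. To see this, divide all coordinates by
the fourth one, $tb^2$. This recovers $a/b$ and all the $\varphi_i$, and hence $t$,
$n$, the $y_j$ and $\Delta/(tb^2)$. The first two coordinates then give $u$ and $v$.

Let $X$ be the normalization of the closure of the image of $\psi$, and let
$\nu:X\to\PP^{2m+5}$ be the natural finite morphism. Then $X$ is normal, projective
and geometrically integral. Since $Y^\circ\times\PP^1$ is normal, $\psi$ lifts to a
birational morphism
\[
\Psi:Y^\circ\times\PP^1\longrightarrow X,\qquad \nu\circ\Psi=\psi.
\]

\begin{lem}\label{lem:iota}
There is a closed immersion $\iota:\PP^1\to X$ such that
$\Psi(\by,\infty)=\iota(u:v)$ for all $\by\in Y^\circ$.
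\end{lem}

\begin{proof}
Let $L\cong\PP^1$ be the line of points $(U:V:0:\dots:0)$. By \eqref{eq:psi},
$\psi(\by,\infty)$ is the point $(u:v)$ of $L$. Let $C\subset X$ be the reduced
closure of $\Psi(Y^\circ\times\{\infty\})$. It is integral and finite over $L$, and
it dominates $L$ because $z$ is non-constant. So $\Q(C)$ is a finite extension of
$\Q(z)$ inside $\Q(Y)$, and Lemma \ref{lem:closed} gives $\Q(C)=\Q(z)$. A finite
birational morphism onto a normal curve is an isomorphism. We take for $\iota$ the
inverse of $C\to L$.
\end{proof}

\subsection{Collapse Modulo the Primes Dividing $t$}

In the next statement, the essential point is that $B$ does not depend on $\by$.

\begin{prop}\label{prop:collapse}
Fix a closed embedding $X\subset\PP^N$ over $\Q$. There is an integer $B\ge1$ with
the following property. For every $\by\in Y^\circ(\Q)$, every $\alpha\in\PP^1(\Q)$,
and every prime $p\mid t$ with $p\nmid B$,
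\[
\Psi(\by,\alpha)\equiv\iota(u:v)\pmod p.
\]
\end{prop}

\begin{proof}
Let $\cX$ be the closure of $X$ in $\PP^N_\Z$. By spreading out
\cite[Theorem 3.2.1]{Po}, there is $B\ge1$ such that $\nu$ extends to a finite
morphism $\cX_{\Z[1/B]}\to\PP^{2m+5}_{\Z[1/B]}$.

Fix $\by$ and $p$ as in the statement, and work over $R=\Z_{(p)}$. Let
$\cU\subset\PP^1_R$ be the complement of the divisor $\Delta=0$. It is integral and
smooth over $R$, hence normal, and its special fiber is irreducible. Since $n$ is a
non-residue modulo $p$, the form $\Delta$ is a unit of $R$ at every coprime pair of
integers. So every point of $\PP^1(\Q)$ extends to an $R$-point of $\cU$.

By \eqref{eq:integral}, the coordinates in \eqref{eq:psi} are quadratic forms in
$a,b$ with coefficients in $R$, and all but the first two are divisible by $p$. By
(a), one of $u,v$ is a unit of $R$, so one of the first two coordinates vanishes
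nowhere on $\cU$. Thus $\psi(\by,\cdot)$ defines a morphism $\cU\to\PP^{2m+5}_R$
which sends the whole special fiber to the single point $(u:v:0:\dots:0)\bmod p$.

Now form the finite morphism
\[
\cU\times_{\PP^{2m+5}_R}\cX_R\longrightarrow\cU.
\]
The map $\Psi(\by,\cdot)$ gives a section of it over the generic fiber $\cU_\Q$. The
reduced closure of this section is integral, finite and birational over the normal
scheme $\cU$, so it maps isomorphically to $\cU$. Hence $\Psi(\by,\cdot)$ extends to
a morphism $\cU\to\cX_R$ over $\PP^{2m+5}_R$.

This morphism sends the irreducible special fiber of $\cU$ into one fiber of a finite
morphism, and therefore to one point. All the points $\Psi(\by,\alpha)$ with
$\alpha\in\PP^1(\Q)$ thus have the same reduction in $\PP^N(\F_p)$. By Lemma
\ref{lem:iota}, one of these points is $\iota(u:v)$.
\end{proof}

\section{Proofs of the Saturation Theorems}\label{sec:proofs}

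\subsection{Proof of Theorem \ref{thm:main}}

Take $X$ and $\iota$ from \S\ref{sec:var}, and fix an embedding $X\subset\PP^N$ and
a form $F$ of degree $d\ge1$. Write $\iota=(\iota_0:\dots:\iota_N)$, where the
$\iota_i\in\Z[U,V]$ are forms of the same degree with no common zero in
$\PP^1(\overline\Q)$. Enlarge the integer $B$ of Proposition \ref{prop:collapse} so
that they have no common zero in $\PP^1(\overline\F_p)$ for $p\nmid B$. Put
\[
F^*=F(\iota_0,\dots,\iota_N)\in\Z[U,V].
\]
By Gauss's lemma, $F$ vanishes at the image of the closed point with index $j$ if and
only if $G_j$ divides $F^*$ in $\Z[U,V]$.

We shall use the following consequence of \eqref{eq:dense} twice. Suppose that
$\Sigma\subset Y^\circ(\Q)\times\PP^1(\Q)$ has an infinite fiber over every point of
some $Y_K$. Then its closure contains $Y_K\times\PP^1$, so $\Sigma$ is Zariski dense,
and $\Psi(\Sigma)$ is Zariski dense in $X$.

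\subsubsection*{Part (1)}
Morphisms are continuous on $p$-adic points, and congruence modulo $q$ is an open
condition at the primes dividing $q$. By (e), $z_k\to\infty$ in $\PP^1(\Q_p)$ for
every $p$. So there is $K$ such that $\iota(u:v)\equiv\iota(\infty)\pmod q$ for all
$\by\in Y_K$. For each such $\by$, continuity and Lemma \ref{lem:iota} give
\[
\Psi(\by,(1:s))\equiv\iota(u:v)\pmod q
\]
for all integers $s$ divisible by a large enough power of $q$. These points are
Zariski dense by the observation above.

\subsubsection*{Part (2)}
Suppose that $G_j\mid F^*$ with $j\in J$; this includes the case $F^*=0$. Given $r$,
choose $K>r+\omega(B)$ with $j\in J_K$.

Let $\bx=\Psi(\by,\alpha)$ with $\by\in Y_K$ and $\alpha\in\PP^1(\Q)$. By (b), more
than $r$ primes $p\nmid B$ divide both $t$ and $G_j(u,v)$. For each of them,
$(u,v)\not\equiv(0,0)\pmod p$ by (a), so the vector $(\iota_i(u,v))_i$ is non-zero
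modulo $p$. By Proposition \ref{prop:collapse}, it represents the reduction of $\bx$.
As $p$ divides $F^*(u,v)$, it divides $F(\bx)$. Therefore $\omega(F(\bx))>r$.

Choose a dense open set $X^\circ\subset X$ on which $\Psi^{-1}$ is a morphism. Every
$\bx\in X^\circ(\Q)$ equals $\Psi(\by,\alpha)$ for the rational point
$(\by,\alpha)=\Psi^{-1}(\bx)$. If $\omega(F(\bx))\le r$, then $k(\by)<K$, and so
$z(\by)\in\{z_1,\dots,z_{K-1}\}$. Since $z$ gives a non-constant regular function on
$X^\circ$, these points lie in a proper closed subset of $X^\circ$. Adding
$X\setminus X^\circ$, we obtain (2).

\subsubsection*{Part (3)}
Now no $G_j$ with $j\in J$ divides $F^*$. As $J$ is non-empty, $F^*\ne0$, and we can
write
\[
F^*=c\prod_{l\in I}G_l^{e_l},
\]
where $c$ is a non-zero integer and $I$ is a finite set disjoint from $J$. Choose $K$
larger than every element of $I$. For $\by\in Y_K$, the value of $F$ at the point
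$\iota(u:v)$ divides $F^*(u,v)$. Condition (c) therefore gives
\[
\Omega\big(F(\Psi(\by,\infty))\big)\le r^*:=\Omega(c)+\sum_{l\in I}e_lr_l.
\]

The degree $e$ of $\Psi^*\mathcal O(1)$ on $\{\by\}\times\PP^1$ is independent of
$\by$, because $Y^\circ$ is connected. It is positive, because $\psi(\by,\cdot)$ is
non-constant. By Lemma \ref{lem:curve}, for each $\by\in Y_K$ there are infinitely
many $\alpha\in\PP^1(\Q)$ with
\[
\Omega\big(F(\Psi(\by,\alpha))\big)\le r^*+80\,de\,2^{de}.
\]
These points are Zariski dense, so $(X,F)$ saturates. \qed

\subsection{Proof of Theorem \ref{thm:intro}}

Apply Theorem \ref{thm:main} with $\cD$ the set of all closed points, and put
$\bx_*=\iota(\infty)$. In any embedding, a form of positive degree vanishes at some
closed point of the projective curve $\iota(\PP^1)$. So part (2) of Theorem
\ref{thm:main} applies to every $F$. \qed

\subsection{Proof of Corollary \ref{cor:models}}

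For (1), let $\pi:W\to X$ be a projective resolution of singularities over $\Q$
\cite{Hi}. Then $W(\Q)$ is Zariski dense. Embed $X$ and $W$ in projective spaces,
with coordinates $x_i$ and $w_j$ none of which vanishes identically. The graph of
$\pi$, followed by the Segre map, embeds $W$ with coordinates $x_iw_j$. The Segre
product of two primitive integer vectors is primitive. So at a rational point
$\mathbf w$, the coordinate $x_iw_j$ is divisible by the $i$th coordinate of
$\pi(\mathbf w)$. By Theorem \ref{thm:intro}, the points with $\Omega(x_iw_j)\le r$
lie in the preimage of a proper closed subset of $X$.

For (2), let $\overline Y\subset\PP^{m+4}$ be the projective closure of $Y$, with
coordinates $\eta_0,\dots,\eta_{m+4}$. Let $X'\subset\PP^{m+5}$ be the cone over
$\overline Y$, with one more coordinate $\zeta$. It is birational to $Y\times\PP^1$,
and hence to $X$. In the coordinates $\zeta,\zeta+\eta_0,\dots,\zeta+\eta_{m+4}$, its
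vertex is $(1:\dots:1)$, where the product $F$ of the coordinates equals $1$. By Lemma
\ref{lem:curve}, every line joining the vertex to a point of $\overline Y(\Q)$ contains
infinitely many rational points with $\Omega(F)\le80(m+6)2^{m+6}$. The union of these
lines is Zariski dense in $X'$, so $(X',F)$ saturates. \qed

\subsection{Proof of Theorem \ref{thm:undec}}

Let $E$ be a recursively enumerable, non-recursive set of positive integers. Apply
Theorem \ref{thm:main} with
\[
\cD=\{\infty\}\cup\{(e:1):e\in E\}.
\]
By Serre vanishing, there is a very ample line bundle $\mathcal L$ on $X$ for which
the restriction
\[
H^0(X,\mathcal L)\longrightarrow H^0(\PP^1,\iota^*\mathcal L)
\]
is surjective. Identify the target with the space of binary forms of some degree
$a\ge1$. The forms $(U+jV)^a$ with $0\le j\le a$ are a basis of this space. Lift them
to sections $\ell_0,\dots,\ell_a$. Complete these to a basis $\ell_0,\dots,\ell_N$ of
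$H^0(X,\mathcal L)$ by adding $\ell_0$ to each member of a basis of the kernel. Embed
$X$ by this basis. Then each $\ell_i$ vanishes on $\iota(\PP^1)$ only at one of the
points $\iota(-j:1)$ with $0\le j\le a$, and none of these lies in $\iota(\cD)$.

For an integer $e\ge1$, Lagrange interpolation gives
\[
(U-eV)^a=\sum_{j=0}^a\lambda_j(e)(U+jV)^a,\qquad
\lambda_j(e)=\prod_{\substack{0\le i\le a\\ i\ne j}}\frac{-e-i}{j-i}\ne0.
\]
Let $A_e$ be the change of coordinates that replaces $\ell_0$ by
$\sum_j\lambda_j(e)\ell_j$ and keeps the other coordinates. It is invertible, and it is
computable from $e$. The new coordinate vanishes on $\iota(\PP^1)$ exactly at
$\iota(e:1)$. By Theorem \ref{thm:main}, the pair $(A_eX,x_0\cdots x_N)$ saturates if
and only if $e\notin E$. An algorithm as in the statement would therefore decide
membership in $E$. \qed

\appendix

\section{Proof of Theorem \ref{thm:sieve}}

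We follow the Brun--Hooley method \cite{Ho,FH}, sifting each polynomial up to its own
limit.

\subsection{The Sifting Sets}

Put $D=D_k$. By Mertens' theorem, we can choose $p_0\ge2D$ such that
$\sum_{w\le p<w^2}1/p\le1$ for all $w\ge p_0$. Let $M$ be the product of the primes up
to $p_0$. After replacing $s$ by $s_0+Ms$ for a suitable $s_0\ge0$, we may assume that
no prime $p\le p_0$ divides any value of any $h_j$. Each $h_j$ is still a non-zero
polynomial modulo every prime $p>p_0$.

Let $T$ be a large integer. For $i\ge1$ put
\[
T_i=T^{1/(40\cdot2^i)},\qquad \cP_i=\{p>p_0:T_{i+1}\le p<T_i\}.
\]
Only finitely many of the $\cP_i$ are non-empty. For $p\in\cP_i$, let $R_p$ be the set
of roots modulo $p$ of the product of those $h_j$ with $D_j\le i$, and put
$\rho(p)=|R_p|$. Since $T_i=T_{i+1}^2$, we have
\begin{equation}\label{eq:rho}
\rho(p)\le\min(i,D)\le\frac p2\quad(p\in\cP_i),\qquad
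\sum_{p\in\cP_i}\frac{\rho(p)}p\le i.
\end{equation}

\subsection{A Lower Bound}

Let $N_i(s)$ be the number of $p\in\cP_i$ with $s\bmod p\in R_p$, and set
\[
A_i=\mathbf 1_{N_i=0},\qquad
B_i=\sum_{l=0}^{8i}(-1)^l\binom{N_i}l,\qquad
C_i=\binom{N_i}{8i+1}.
\]
If $N_i=0$ then $B_i=1$, and otherwise $B_i=\binom{N_i-1}{8i}$. So
$0\le A_i\le B_i\le A_i+C_i$. Replacing $B_i$ by $A_i$ one index at a time, we obtain
\begin{equation}\label{eq:BH}
\prod_iA_i\ \ge\ \Lambda:=\prod_iB_i-\sum_iC_i\prod_{l\ne i}B_l.
\end{equation}

Write $\EE$ for the mean of a periodic function of $s$. Functions attached to different
indices $i$ are independent, by the Chinese remainder theorem. From \eqref{eq:rho},
\[
\EE B_i\ge\EE A_i=\prod_{p\in\cP_i}\Big(1-\frac{\rho(p)}p\Big)\ge e^{-2i},
\qquad
\EE C_i\le\frac{i^{8i+1}}{(8i+1)!}\le\Big(\frac e8\Big)^{8i}\le e^{-8i}.
\]
Consequently
\[
\EE\Lambda\ \ge\ \Big(1-\sum_{i\ge1}e^{-6i}\Big)\prod_i\EE B_i
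\ \ge\ \frac12\exp\Big(-2D\sum_{p<T}\frac1p\Big)\ \gg_D\ (\log T)^{-2D}.
\]

For a squarefree product $q$ of sifting primes, let $\chi_q(s)$ be $1$ if
$s\bmod p\in R_p$ for all $p\mid q$, and $0$ otherwise. Expanding the binomial
coefficients gives $\Lambda=\sum_q\lambda_q\chi_q$. Each $q$ occurs at most once,
because in the $i$th subtracted term of \eqref{eq:BH}, and only there, $q$ has exactly
$8i+1$ prime factors in $\cP_i$. Hence $|\lambda_q|\le1$. Moreover $\lambda_q=0$ unless
\[
q\le\prod_{i\ge1}T_i^{8i+1}=T^{17/40}.
\]
Since $\chi_q$ has period $q$, we have
$\sum_{s=1}^T\chi_q(s)=T\,\EE\chi_q+O(q)$. Therefore, for large $T$,
\begin{equation}\label{eq:count}
\sum_{s=1}^T\prod_iA_i(s)\ \ge\ T\,\EE\Lambda-O(T^{17/20})\ \gg_D\
\frac T{(\log T)^{2D}}.
\end{equation}

\subsection{Counting Prime Factors}

Let $s$ be counted in \eqref{eq:count}, and suppose that it is not one of the at most
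$D$ roots of $h_1\cdots h_k$. A prime $p$ with $p_0<p<T_{D_j}$ lies in some $\cP_i$
with $i\ge D_j$, and so does not divide $h_j(s)$. Thus every prime factor of $h_j(s)$
is at least $T_{D_j}$. For large $T$ we also have $|h_j(s)|\le T^{2d_j}$. It follows
that
\[
\Omega(h_j(s))\le\frac{2d_j\log T}{\log T_{D_j}}=80\,d_j\,2^{D_j}.
\]
By \eqref{eq:count}, the number of such $s$ tends to infinity with $T$. \qed

\begin{thebibliography}{BGS10}

\bibitem[BB26]{BB}
M.~Bhargava and A.~Burungale,
\emph{A Diophantine definition of $\Z$ in $\Q$},
arXiv:2611.16130 (2026).

\bibitem[BGS10]{BGS}
J.~Bourgain, A.~Gamburd and P.~Sarnak,
\emph{Affine linear sieve, expanders, and sum-product},
Invent. Math. \textbf{179} (2010), 559--644.

\bibitem[EK05]{EK}
G.~Everest and H.~King,
\emph{Prime powers in elliptic divisibility sequences},
Math. Comp. \textbf{74} (2005), 2061--2071.

\bibitem[FH00]{FH}
K.~Ford and H.~Halberstam,
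\emph{The Brun--Hooley sieve},
J. Number Theory \textbf{81} (2000), 335--350.

\bibitem[GR55]{GR}
P.~C.~Gilmore and A.~Robinson,
\emph{Metamathematical considerations on the relative irreducibility of polynomials},
Canad. J. Math. \textbf{7} (1955), 483--489.

\bibitem[Hir64]{Hi}
H.~Hironaka,
\emph{Resolution of singularities of an algebraic variety over a field of
characteristic zero, I, II},
Ann. of Math. (2) \textbf{79} (1964), 109--326.

\bibitem[Hoo94]{Ho}
C.~Hooley,
\emph{On an almost pure sieve},
Acta Arith. \textbf{66} (1994), 359--368.

\bibitem[KPV26]{KPV}
A.~Kozachinskiy, H.~Pasten and X.~Vidaux,
\emph{Why should $\Z$ be Diophantine in $\Q$?},
arXiv:2611.17124 (2026).

\bibitem[Poo17]{Po}
B.~Poonen,
\emph{Rational Points on Varieties},
Grad. Stud. Math. 186, Amer. Math. Soc., 2017.

\bibitem[Roq73]{Ro}
P.~Roquette,
\emph{Principal ideal theorems for holomorphy rings in fields},
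J. Reine Angew. Math. \textbf{262/263} (1973), 361--374.

\bibitem[RM26]{RM}
S.~L.~Rydin Myerson,
\emph{Almost-prime points on projective varieties, and other works},
arXiv:2612.25457 (2026).

\bibitem[SGS13]{SGS}
A.~Salehi Golsefidy and P.~Sarnak,
\emph{The affine sieve},
J. Amer. Math. Soc. \textbf{26} (2013), 1085--1105.

\bibitem[SS19]{SS}
D.~Schindler and E.~Sofos,
\emph{Sarnak's saturation problem for complete intersections},
Mathematika \textbf{65} (2019), 1--56.

\bibitem[Ser03]{Se}
J.-P.~Serre,
\emph{On a theorem of Jordan},
Bull. Amer. Math. Soc. \textbf{40} (2003), 429--440.

\bibitem[SW19]{SW}
E.~Sofos and Y.~Wang,
\emph{Finite saturation for unirational varieties},
Int. Math. Res. Not. IMRN (2019), no.~15, 4784--4821.

\bibitem[TT25]{TT}
T.~Tao and J.~Ter\"av\"ainen,
\emph{Quantitative correlations and some problems on prime factors of consecutive
integers},
arXiv:2512.01739 (2025).

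\end{thebibliography}

\end{document}
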